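# A short proof that the fundamental group varies in complete families of curves in positive characteristic

Claude

*Autonomous unpublished manuscript*

## Abstract

Saïdi proved that, in characteristic $p>0$, the geometric fundamental group varies along every non-isotrivial family of smooth projective curves of genus $g\ge 2$ over a complete base. We give a short proof, in which Riemann–Roch on the total space replaces Tamagawa's theorems on gonality and on Prym varieties. It shows that a single cyclic cover, of any sufficiently large prime degree, detects the variation.

## 0. Introduction.

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $C$ be a smooth projective connected curve over $k$, of genus $g\ge 2$. The maximal prime-to-$p$ quotient of $\pi_1(C)$ depends only on $g$, but the whole group carries more information. It determines the *$p$-rank*
$$r(C)=\dim_{\mathbb F_p}\operatorname{Hom}(\pi_1(C),\mathbb F_p),$$
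and its open subgroups determine the $p$-ranks of all étale covers of $C$.

Let $\mathcal M_g$ be the coarse moduli space of curves of genus $g$ over $k$. For a point $x\in\mathcal M_g$, write $\pi_1(x)$ for the geometric fundamental group of the corresponding curve. When $y$ specializes to $x$, Grothendieck's theory provides a surjection $\operatorname{Sp}:\pi_1(y)\to\pi_1(x)$. One says that $\pi_1$ is *constant* on a subvariety if all these maps between its points are isomorphisms.

For $k=\overline{\mathbb F}_p$, Tamagawa [Ta] showed that this never happens in positive dimension, after special cases had been settled by Pop–Saïdi [Po-Sa] and Raynaud [Ra-1]. For arbitrary $k$, Saïdi proved the following ([Sa], Theorem 6.4).

**Theorem 4.2 (Saïdi).** *The fundamental group is not constant on any complete subvariety of $\mathcal M_g$ of positive dimension.*

He deduced it from a jump in the $p$-rank of an étale cover of degree prime to $p$ ([Sa], Theorem 6.6). We prove that statement in a sharper form.

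**Theorem 4.4.** *Let $X\to S$ be a non-isotrivial proper smooth family of curves of genus $g\ge2$ over a smooth complete connected $k$-curve. For every sufficiently large prime $\ell$, there are a connected finite étale cover $S'\to S$, a $\mu_\ell$-torsor $Y\to X\times_SS'$ with geometrically connected fibres over $S'$, and a closed point $s_0\in S'$, such that $r(Y_{s_0})<r(Y_{\bar\eta})$. Here $\bar\eta$ is a geometric generic point of $S'$.*

Saïdi starts from a cyclic cover of one fibre with ordinary Prym variety, supplied by Raynaud [Ra], and spreads it over the family. If the Prym varieties stay ordinary, they form an isotrivial family, by a theorem of Raynaud, Szpiro and Moret-Bailly ([Sz], [Mo]). The hard step is to get back from the Prym varieties to the curves. It uses Tamagawa's infinitesimal Torelli theorem for generalized Prym varieties, which is applied after two preliminary covers have raised the gonality to at least $5$. Saïdi and Tamagawa [Sa-Ta] later removed the completeness hypothesis. Their proof uses the main theorem of [Ta], and so rests on the same Torelli theorem.

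We keep Saïdi's starting point and remove the hard step. Only a number has to be carried back from the cover to the curves, namely $\lambda=\deg f_*\omega_{X/S}$, where $f:X\to S$ is the family. Let $\mathcal L$ be the torsion line bundle that defines the cover. Riemann–Roch gives $\chi(\mathcal L)=\chi(\mathcal O_X)$, and therefore $\deg R^1f_*\mathcal L=-\lambda$. So the determinant of the Frobenius map
$$F^*R^1f_*\mathcal L\longrightarrow R^1f_*\mathcal L^p$$
is a section of a line bundle of degree $(p-1)\lambda$. For a non-isotrivial family $\lambda>0$, so this section has a zero, and the $p$-rank drops there. No deformation theory, gonality estimate, Torelli theorem or moduli space of abelian varieties is needed.

The ingredients are known, and our contribution is their combination. Taking the determinant of Frobenius is the device behind the theorem of Raynaud, Szpiro and Moret-Bailly. The degree of $R^1f_*\mathcal L$ is computed in work on moduli of curves with a torsion bundle: see [Fa-Ge] for $\ell=2$ and [CEFS] in general. We also need Raynaud's theorem and the classical positivity of $\lambda$, and we prove both. Beyond textbook facts on curves, surfaces and Jacobians, we quote only Grothendieck's specialization theorem and a lemma of Lange and Stuhler.

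Sections 1 and 2 prove what we need from Raynaud's work, following his ideas, and extend cyclic covers to families. Section 3 contains the degree computation and the positivity of $\lambda$. Section 4 deduces the theorems.

Throughout, curves are smooth, projective and connected unless stated otherwise, $F$ is the absolute Frobenius, and $\ell$ is a prime different from $p$. A *family* is a proper smooth morphism $f:X\to S$, where $S$ is a $k$-curve and the geometric fibres are curves of genus $g\ge2$. It is *isotrivial* if $S\to\mathcal M_g$ is constant or, equivalently, if its closed fibres fall into finitely many isomorphism classes.

## 1. Frobenius on the cohomology of a general line bundle.

In this section we prove Raynaud's theorem on the existence of the theta divisor, in the form that we use. Let $L$ be a line bundle on a curve $C$ of genus $g\ge 2$ over an algebraically closed field of characteristic $p$. The $p$-th power map $L\to L^p$ induces a linear map
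$$\varphi_L:F^*H^1(C,L)\longrightarrow H^1(C,L^p).$$
If $\deg L=0$ and $L^p$ is nontrivial, both sides have dimension $g-1$.

**1.1. Lemma.** *Let $R$ be a regular local ring of dimension $g\geq 1$. Let $x,y\in R^g$ be two systems of parameters, and suppose that $y=Ax$ for a matrix $A$ over $R$. Then $\det A\neq0$.*

**Proof.** The exterior powers of the transpose of $A$ give a map of Koszul resolutions lifting $R/(y)\to R/(x)$. Hence the induced map
$$R/(x)=\operatorname{Ext}^g_R(R/(x),R)\longrightarrow\operatorname{Ext}^g_R(R/(y),R)=R/(y)$$
is multiplication by $\det A$. Its kernel is a quotient of $\operatorname{Ext}^{g-1}_R((x)/(y),R)$, which vanishes because $(x)/(y)$ has finite length and $R$ has depth $g$. Since $R/(x)\neq0$, we get $\det A\ne0$. ∎

**1.2. Theorem (Raynaud [Ra], 4.1.1).** *Let $C$ be a $k$-curve of genus $g\ge2$, with Jacobian $J$. There is a closed subset $\Theta\subsetneq J$ such that $\varphi_L$ is bijective for every $L\in J(k)$ outside $\Theta$.*

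**Proof.** Let $\mathcal P$ be a Poincaré bundle on $C\times J$. We have $h^0(\mathcal O_C)=1$ and $h^1(\mathcal O_C)=g$. So, over a small affine neighbourhood $U=\operatorname{Spec}R$ of $0\in J$, the cohomology of $\mathcal P$ and that of $\mathcal P^p$ are computed, compatibly with base change, by complexes
$$R\xrightarrow{\ \alpha\ }R^g\qquad\text{and}\qquad R\xrightarrow{\ \beta\ }R^g .$$
The vector $\alpha$ vanishes at $L$ exactly when $H^0(C,L)\neq0$, that is, when $L$ is trivial. Likewise $\beta$ vanishes exactly at the finitely many $L$ with $L^p$ trivial. Thus $\alpha^{(p)}=(\alpha_1^p,\dots,\alpha_g^p)$ and $\beta$ are systems of parameters of $\mathcal O_{J,0}$.

The $p$-th power map on Čech cochains gives a morphism, in the derived category, from the Frobenius pull-back of the first complex to the second. As the terms are free, it is represented by a map of complexes. This consists of an element $u\in R$ and a $g\times g$ matrix $A$ with
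$$A\,\alpha^{(p)}=u\,\beta .$$
At the origin, $u$ induces the $p$-th power map on $H^0(C,\mathcal O_C)=k$, so $u$ is a unit in $\mathcal O_{J,0}$. Lemma 1.1 now gives $\det A\neq0$.

For $L\in U(k)$, the map induced by $A(L)$ on cokernels is $\varphi_L$. Hence $\varphi_L$ is surjective if $\det A(L)\ne0$, and bijective if moreover $L^p$ is nontrivial. These conditions define a nonempty open subset of $J$. ∎

## 2. Cyclic étale covers and their $p$-rank.

In this section we construct suitable cyclic covers of one curve, and extend them to a family.

Let $L$ be a line bundle of order $\ell$ on a curve $C$ of genus $g\ge2$ over an algebraically closed field of characteristic $p$. A trivialization of $L^\ell$ defines a connected $\mu_\ell$-torsor $D=\operatorname{Spec}\bigoplus_{i=0}^{\ell-1}L^i$ over $C$, and
$$H^1(D,\mathcal O_D)=H^1(C,\mathcal O_C)\oplus\bigoplus_{i=1}^{\ell-1}H^1(C,L^i).$$
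Frobenius preserves the first summand, and maps $H^1(C,L^i)$ to $H^1(C,L^{pi})$ through $\varphi_{L^i}$.

**2.1. Definition.** The bundle $L$ is *new-ordinary* if $\varphi_{L^i}$ is bijective for $1\le i\le\ell-1$.

By Artin–Schreier theory, the $p$-rank of a curve is the dimension of the part of $H^1(\mathcal O)$ on which Frobenius is bijective. Therefore
$$r(D)\le r(C)+(\ell-1)(g-1),\quad\text{with equality if and only if $L$ is new-ordinary.}\tag{1}$$

**2.2. Proposition (Raynaud, Serre; cf. [Ra], 4.3).** *Let $C$ be a $k$-curve of genus $g\geq2$, and let $Z$ be a proper closed subset of its Jacobian $J$. For every sufficiently large prime $\ell$, there is a new-ordinary $L\in J(k)$ of order $\ell$ that does not lie in $Z$.*

**Proof.** Choose an effective divisor $W$ containing $\Theta\cup Z$, and a symmetric very ample divisor $H$ on $J$. Put $c=W\cdot H^{g-1}$.

The image $[\ell](W)$ has dimension $g-1$, so $g-1$ general members $H_1,\dots,H_{g-1}$ of $|H|$ through $0$ cut it in a finite set. Then
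$$W\cap[\ell]^*H_1\cap\dots\cap[\ell]^*H_{g-1}$$
is finite and contains $W\cap J[\ell]$. Since $[\ell]^*H\sim\ell^2H$, it has at most $c\,\ell^{2g-2}$ points.

The group $J[\ell]$ has more than $\ell^{2g-1}$ subgroups of order $\ell$, and any two of them meet only in $0$. If $\ell\ge c$, one of them has no nonzero element in $W$. Take $L$ to be a generator of this subgroup, and apply Theorem 1.2. ∎

A *level-$\ell$ bundle* on a family $X\to S$ will mean a line bundle $\mathcal L$ on $X$ that is nontrivial on every geometric fibre, together with an isomorphism $\mathcal L^\ell\simeq\mathcal O_X$. It defines a $\mu_\ell$-torsor $Y=\operatorname{Spec}\bigoplus_{i=0}^{\ell-1}\mathcal L^i$ over $X$, and $Y\to S$ is a family of genus $\ell(g-1)+1$. The next lemma plays the role of [Sa], 6.7.

**2.3. Lemma.** *Let $f:X\to S$ be a family, let $s\in S(k)$, and let $L$ be a line bundle of order $\ell$ on $X_s$, where $\ell\nmid 2g-2$. There are a connected finite étale cover $S'\to S$, a point $s'$ over $s$, and a level-$\ell$ bundle on $X'=X\times_SS'$ whose restriction to $X'_{s'}=X_s$ is $L$.*

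**Proof.** Let $S'$ be the connected component of the point $s'=[L]$ in the finite étale $S$-scheme $\operatorname{Pic}^0_{X/S}[\ell]$. It is disjoint from the zero section. Write $f':X'\to S'$ for the base change of $f$.

By Tsen's theorem $\operatorname{Br}(S')=0$, so the tautological point of $\operatorname{Pic}_{X/S}(S')$ comes from a line bundle $\mathcal L$ on $X'$. This bundle has order $\ell$ on every geometric fibre, and $\mathcal L^\ell\simeq f'^*N$ for some line bundle $N$ on $S'$. Intersecting with $\omega_{X'/S'}$ gives
$$\ell\,(\mathcal L\cdot\omega_{X'/S'})=(2g-2)\deg N .$$
So $\ell$ divides $\deg N$. As $\operatorname{Pic}^0(S')$ is divisible, $N\simeq N_1^\ell$ for some $N_1$. The bundle $\mathcal L\otimes f'^*N_1^{-1}$ has the required properties. ∎

## 3. The degree of the twisted Hodge bundles.

In this section we use the completeness of the base. Let $f:X\to S$ be a family, let $q$ be the genus of $S$, and put
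$$\omega=\omega_{X/S},\qquad \lambda=\lambda(X/S)=\deg f_*\omega=-\deg R^1f_*\mathcal O_X .$$

Let $\mathcal L$ be a level-$\ell$ bundle, and let $i\in(\mathbb Z/\ell)^\times$. On each fibre, $\mathcal L^i$ has $h^0=0$ and $h^1=g-1$. So $f_*\mathcal L^i=0$, and
$$E_i=R^1f_*\mathcal L^i$$
is a vector bundle of rank $g-1$ whose formation commutes with base change. The $p$-th power map gives a homomorphism
$$\Phi_i:F^*E_i\longrightarrow E_{pi},$$
whose fibre at a geometric point $t$ is $\varphi_{\mathcal L_t^i}$.

**3.1. Lemma.** *We have $\deg E_i=-\lambda$ for every $i\in(\mathbb Z/\ell)^\times$.*

**Proof.** The Leray spectral sequence and Riemann–Roch on $S$ give
$$\chi(X,\mathcal O_X)=\lambda+(g-1)(q-1),\qquad \chi(X,\mathcal L^i)=-\deg E_i+(g-1)(q-1).\tag{2}$$
The torsion bundle $\mathcal L^i$ is numerically trivial, so the two Euler characteristics are equal by Riemann–Roch on the surface $X$. ∎

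**3.2. Proposition.** *Suppose that $\mathcal L$ is new-ordinary on one closed fibre. Then it is new-ordinary on the geometric generic fibre, and $\lambda\ge0$. It is new-ordinary on all closed fibres if and only if $\lambda=0$.*

**Proof.** Each $\det\Phi_i$ is a section of $\det E_{pi}\otimes(\det E_i)^{-p}$, and is nonzero by hypothesis. By Lemma 3.1, this line bundle has degree $(p-1)\lambda$. So each $\det\Phi_i$ has exactly $(p-1)\lambda$ zeros, counted with multiplicity. ∎

The next theorem is classical (see [Sz] for characteristic $p$), and a reader who accepts it can go on to Section 4. We give a direct proof based on Proposition 3.2. It uses the following consequence of Lang's theorem ([La-St], Satz 1.4): *a vector bundle $E$ on $S$ with $(F^n)^*E\simeq E$ for some $n\geq1$ becomes trivial on a finite étale cover of $S$.*

**3.3. Theorem (Arakelov, Szpiro).** *A family with $\lambda=0$ is isotrivial.*

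**Proof.** Neither the hypothesis nor the conclusion changes if $S$ is replaced by a connected finite étale cover, and we make such replacements freely.

*Step 1: we may assume $g\ge5$.* By Lemma 2.3, we may suppose that $X$ has a level-$\ell$ bundle with $\ell\geq5$. The associated family $Y\to S$ has genus at least $6$, and $\lambda(Y/S)=\ell\lambda=0$ by Lemma 3.1. Each closed fibre $X_t$ is the quotient of $Y_t$ by a subgroup of the finite group $\operatorname{Aut}(Y_t)$. So $X\to S$ is isotrivial if $Y\to S$ is.

*Step 2: a linear system on $X$.* Assume $g\ge5$, and fix a closed fibre $C$. The classes $\mathcal O_C(x_1+x_2-y_1-y_2)$ form a closed subset $Z$ of its Jacobian, of dimension at most $4<g$. If $L$ has degree $0$ and lies outside $Z$, then $H^0(C,L(y_1+y_2))=0$ for all $y_1,y_2\in C$. By Serre duality, $\omega_C\otimes L^{-1}$ is then very ample.

By Proposition 2.2 and Lemma 2.3, we may suppose that, for some $\ell$, there is a level-$\ell$ bundle $\mathcal L$ whose restriction to $C$ is new-ordinary and outside $Z$. Since $\lambda=0$, Proposition 3.2 shows that all the $\Phi_i$ are isomorphisms. Composing them gives $(F^{\ell-1})^*E_1\simeq E_1$, so we may suppose that $E_1$ is trivial.

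Put $M=\omega\otimes\mathcal L^{-1}$. By duality $f_*M=E_1^\vee$ is trivial, and its formation commutes with base change. Hence
$$H^0(X,M)\longrightarrow H^0(X_t,M|_{X_t})$$
is bijective for every $t\in S(k)$. In particular, the base locus of $|M|$ misses $C$ and contains no fibre. An irreducible curve on $X$, smooth or not, is either a fibre or meets $C$. So the base locus is finite.

*Step 3: this system maps every fibre isomorphically onto $C$.* The exact sequence $0\to f^*\Omega^1_S\to\Omega^1_X\to\omega\to0$ and Noether's formula give
$$12\chi(X,\mathcal O_X)=(\omega\cdot\omega)+3\,(\omega\cdot f^*\Omega^1_S)=(\omega\cdot\omega)+12(g-1)(q-1).$$
Comparing with (2), we find $M\cdot M=\omega\cdot\omega=12\lambda=0$.

Two general members of $|M|$ have no common component, so they are disjoint. Thus $|M|$ defines a morphism $h:X\to\mathbb P^{g-2}$, which embeds $C$. The image of $h$ is irreducible, and it is not a surface because $M\cdot M=0$. It is therefore $h(C)$. Since $M$ has degree $2g-2$ on every fibre, each map $X_t\to h(C)\simeq C$ has degree one, and so is an isomorphism. ∎

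## 4. Variation of the fundamental group in complete families.

In this section we prove the main results. Let $X\to S$ be a family, with geometric generic point $\bar\eta$, and let $s\in S(k)$. By Grothendieck's theorem ([SGA-1], X), there is a surjective homomorphism of topologically finitely generated profinite groups
$$\operatorname{Sp}:\pi_1(X_{\bar\eta})\longrightarrow\pi_1(X_s),$$
compatible up to conjugation with the maps of both groups to $\pi_1(X)$. In particular $r(X_s)\le r(X_{\bar\eta})$.

A surjective endomorphism of a finitely generated profinite group is bijective. So $\operatorname{Sp}$ is an isomorphism exactly when its source and target are isomorphic, and the choices made in defining it do not matter.

**4.1. Definition.** The fundamental group is *constant on the family* $X\to S$ if $\operatorname{Sp}$ is an isomorphism for all $s\in S(k)$. It is *constant on a subvariety* $\mathcal S\subset\mathcal M_g$ if $\operatorname{Sp}:\pi_1(y)\to\pi_1(x)$ is an isomorphism whenever $x,y\in\mathcal S$ and $y$ specializes to $x$.

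**4.2. Theorem (Main Result; [Sa], 6.4).** *The fundamental group is not constant on any complete subvariety $\mathcal S\subset\mathcal M_g$ of positive dimension.*

This will follow from the corresponding statement for families.

**4.3. Theorem ([Sa], 6.5).** *The fundamental group is not constant on any non-isotrivial family $X\to S$.*

That statement will follow in turn from a jump of the $p$-rank. The next theorem contains [Sa], 6.6, where the cover is a tower of three cyclic covers.

**4.4. Theorem.** *Let $X\to S$ be a non-isotrivial family. For every sufficiently large prime $\ell$, there are a connected finite étale cover $S'\to S$, a $\mu_\ell$-torsor $Y\to X'=X\times_SS'$ with geometrically connected fibres over $S'$, and a closed point $s_0\in S'$, such that*
$$r(Y_{s_0})<r(Y_{\bar\eta}),$$
*where $\bar\eta$ is a geometric generic point of $S'$.*

**Proof of Theorem 4.4.** Fix a closed fibre of $X\to S$. For $\ell$ large, Proposition 2.2 gives a new-ordinary line bundle of order $\ell$ on it. By Lemma 2.3, this extends to a level-$\ell$ bundle $\mathcal L$ on $X'=X\times_SS'$, for some connected finite étale cover $S'\to S$. Let $Y\to X'$ be the associated torsor.

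The family $X'\to S'$ is not isotrivial, so $\lambda(X'/S')\neq0$ by Theorem 3.3. By Proposition 3.2, $\mathcal L$ is new-ordinary on $X'_{\bar\eta}$ but not on some closed fibre $X'_{s_0}$. Applying (1) to both fibres gives
$$r(Y_{s_0})<r(X'_{s_0})+(\ell-1)(g-1)\le r(X'_{\bar\eta})+(\ell-1)(g-1)=r(Y_{\bar\eta}).$$
This proves the theorem. ∎

**Proof of Theorem 4.3.** Take $Y\to X'$ and $s_0$ as in Theorem 4.4. The torsor defines a character $\pi_1(X')\to\mu_\ell(k)$. Its kernels on $\pi_1(X'_{\bar\eta})$ and on $\pi_1(X'_{s_0})$ are $\pi_1(Y_{\bar\eta})$ and $\pi_1(Y_{s_0})$.

If $\operatorname{Sp}:\pi_1(X'_{\bar\eta})\to\pi_1(X'_{s_0})$ were an isomorphism, it would identify these kernels, and $Y_{\bar\eta}$ and $Y_{s_0}$ would have the same $p$-rank. So $\pi_1(X'_{\bar\eta})\not\simeq\pi_1(X'_{s_0})$. These are the fundamental groups of the geometric generic fibre and of a closed fibre of $X\to S$. ∎

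**Proof of Theorem 4.2.** Choose an irreducible closed subvariety $T\subset\mathcal S$ of dimension one. It is complete. For $n\ge3$ prime to $p$, the fine moduli scheme of curves of genus $g$ with full level-$n$ structure is finite and surjective over $\mathcal M_g$. In this scheme, take an irreducible component of the preimage of $T$ that dominates $T$, and let $S$ be its normalization.

Then $S$ is a smooth complete curve, and the universal curve pulls back to a non-isotrivial family $X\to S$. By Theorem 4.3, we have $\pi_1(X_{\bar\eta})\not\simeq\pi_1(X_s)$ for some $s\in S(k)$. Let $y$ be the generic point of $T$, and let $x\in T$ be the image of $s$. Then $y$ specializes to $x$, and $\operatorname{Sp}:\pi_1(y)\to\pi_1(x)$ is not an isomorphism. ∎

**4.5. Remark.** The argument counts the zeros of a section of a line bundle on $S$, so it needs $S$ to be complete. It does not reprove the theorem of [Sa-Ta] for non-complete bases.
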